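\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\ep}{\varepsilon}
\newcommand{\rT}{\mathcal T}
\newcommand{\rV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Td}{\mathbb T_e}
\newcommand{\Tr}{\mathfrak T_e^\ell}
\newcommand{\law}{\stackrel{\mathrm{law}}{=}}
\newcommand{\seg}[1]{\llbracket #1\rrbracket}
\newcommand{\anc}{\vartriangleleft}

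\title{On edge contraction as a thinning of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of H\'enard and Maillard which identifies the random trees invariant under independent edge contraction with the Poisson samples of scale invariant measured $\R$-trees. Depth-first search turns vertices into intervals and contraction into the thinning of a point process, and the $\R$-tree is read off the intensity of a limiting Cox process. Uniqueness comes from the identity theorem for power series and the law of large numbers.
\end{abstract}

\section{Introduction}

Erase each non-root vertex of a random rooted tree according to an independent coin toss, and join every survivor to its nearest surviving ancestor. When does the new tree have the same law as the old one? The half-line is one example. To get others, throw Poisson points on a continuum tree and record only their genealogy. Erasing points then has the same effect as shrinking the continuum tree, so every scale invariant continuum tree gives an example. Answering a question of Benjamini, H\'enard and Maillard \cite{HM} proved that the list is complete. Informally, their result (Theorem~\ref{th:main} below) reads:

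\begin{theorem*}
A random tree which is invariant under contraction is the Poisson sample of a scale invariant continuum random tree, and the law of the latter is unique.
\end{theorem*}

The proof in \cite{HM}, which is the only one we know of, obtains the continuum tree as a Gromov--Hausdorff--Prokhorov limit of rescaled discrete trees. Most of the work goes into showing that sampling is a continuous and closed map on a space of $\R$-trees. We prove the theorem here without either property, and without any compactness argument in a space of trees. We take the limit instead among measures on a fixed space of intervals, where compactness is automatic.

Several ideas are borrowed. That limits of thinnings are Cox processes goes back to Mecke \cite{Mecke} and Kallenberg \cite{Kal75}, and Lemma~\ref{lem:analytic} is a version for trees of the classical fact that a thinned point process determines the original one in law. The closest precedent for Section~\ref{sec:thinning} is the treatment of thinning invariant \emph{sequences} by Starr, Vermesi and Wei \cite{SVW}, who also obtain a Cox representation from the compactness of measures whose first marginal is asymptotically Lebesgue. Uniform marginals play a similar part for limits of permutations \cite{HKMRS}. Measures on intervals describe limits of interval graphs \cite{DHJ}, and Gerstenberg \cite{Ger} describes limits of ordered trees, sampled at their leaves, by compact sets of intervals. Finally, measuring the distance between two points by the mass of the ancestors they do not share is an idea found in \cite[Sections 2 and 7]{HM}; see \cite{EGW,FHP} for related constructions.

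\subsection*{Definitions and statement of the results}

The setting is that of \cite{HM}. All trees are rooted at a point $\rho$ and are taken up to isomorphism. The \emph{height} of a point is its distance to $\rho$, a superscript ${\le}\, r$ denotes restriction to heights at most $r$, and $x\prec y$ means that $x$ is a strict ancestor of $y$. An \emph{end} is an infinite geodesic ray issued from $\rho$. The \emph{spine} is the union of $\{\rho\}$ and the ends.

Let $\Td$ be the set of locally finite discrete trees with finitely many ends, with the $\sigma$-field generated by the maps $T\mapsto T^{\le m}$. We fix $p,q\in(0,1)$.

\begin{definition}
For $T\in\Td$, keep the root and, independently, each other spine vertex with probability $q$ and each vertex off the spine with probability $p$. The \emph{contraction} $\cC_{p,q}(T)$ is the tree formed by the kept vertices under the order $\prec$ of $T$.
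\end{definition}

By K\"onig's lemma, only finitely many vertices stay connected to the root if every end of $T$ is cut somewhere. Almost surely each end keeps infinitely many vertices. So $\cC_{p,q}(T)$ is locally finite and its ends are the traces of those of $T$. In particular the number of ends is preserved, and the $n$-th iterate of $\cC_{p,q}$ is $\cC_{p^n,q^n}$.

Let $\mathfrak T$ be the set of rooted $\R$-trees $\rT=(\rV,d,\rho,\mu)$ which are complete and locally compact (equivalently, whose closed balls are compact), with a Borel measure $\mu$ that is finite on balls. It carries the Gromov--Hausdorff--Prokhorov metric $d_{GHP}$, recalled in the appendix, and the Borel $\sigma$-field. The \emph{length measure} $\ell$ gives each segment $\seg{x,y}$ the mass $d(x,y)$ and vanishes on the set of \emph{leaves}, that is, of points without strict descendants. Let $\Tr\subset\mathfrak T$ consist of the trees with finitely many ends and $\mu\ge\ell$. For $\lambda>0$ we write $\lambda\rT=(\rV,\lambda d,\rho,\lambda\mu)$.

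\begin{definition}
For $\rT\in\Tr$, let $\ell'$ equal $q\ell$ on the spine and $p\ell$ off the spine. The \emph{rescaling} $\cS_{p,q}(\rT)\in\Tr$ is the set $\rV$ with root $\rho$, distance $\ell'(\seg{x,y})$ and measure $\ell'+p(\mu-\ell)$. Thus $\cS_{p,p}(\rT)=p\rT$.
\end{definition}

\begin{definition}
For $\rT\in\mathfrak T$ with $\mu\ge\ell$, let $V_0$ and $V_1$ be independent Poisson processes with intensities $\ell$ and $\mu-\ell$. The \emph{discretization} $\cD(\rT)$ consists of a root and one vertex for each point of $V_0$ and $V_1$, counted with multiplicity. A non-root vertex $v$ is a strict ancestor of $w$ if and only if $v\in V_0$ and $v\prec w$ in $\rT$.
\end{definition}

The three operations are measurable (Lemma~\ref{lem:meas}), so they apply to random trees. A random $T\in\Td$ is \emph{$(p,q)$-self-similar} if $\cC_{p,q}(T)\law T$, and a random $\rT\in\Tr$ is \emph{$(p,q)$-self-similar} if $\cS_{p,q}(\rT)\law\rT$.

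\begin{theorem}[{\cite[Theorem 1]{HM}}]\label{th:main}
For all $p,q\in(0,1)$, the map $\cD$ is a bijection from the laws of $(p,q)$-self-similar random trees in $\Tr$ onto the laws of $(p,q)$-self-similar random trees in $\Td$.
\end{theorem}

The uniqueness half needs no self-similarity. It is contained in \cite[Theorem 3]{HM}, and we prove it anew.

\begin{theorem}\label{th:inj}
If $\rT,\rT'$ are random trees in $\Tr$ and $\cD(\rT)\law\cD(\rT')$, then $\rT\law\rT'$.
\end{theorem}

\subsection*{Overview of the paper}

Section~\ref{sec:inj} proves Theorem~\ref{th:inj}: the law of one sample determines the laws of all denser samples, and these converge to the tree. Section~\ref{sec:intervals} builds an $\R$-tree from a measure on nested intervals. Section~\ref{sec:thinning} finds such a measure for every self-similar discrete tree and concludes. Section~\ref{sec:compare} compares the argument with the original one. The appendix lists the standard facts we use and checks measurability.

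\section{The map \texorpdfstring{$\cD$}{D}: injectivity (proof of Theorem~\ref{th:inj})}
\label{sec:inj}

We need three lemmas. The first is the commutation relation observed in \cite{HM}.

\begin{lemma}\label{lem:comm}
For $\rT\in\Tr$, we have $\cD(\rT)\in\Td$ almost surely and $\cC_{p,q}(\cD(\rT))\law\cD(\cS_{p,q}(\rT))$.
\end{lemma}

The second says that contraction loses no information about the law.

\begin{lemma}\label{lem:analytic}
Let $U$ be a random tree in $\Td$ and $\ep\in(0,1]$. The laws of $\cC_{s,s}(U)$, $0<s<\ep$, determine the law of $U$.
\end{lemma}

The third is a law of large numbers. For $T\in\Td$, let $\iota_n(T)\in\mathfrak T$ be obtained by making each edge a segment of length $1/n$ and putting mass $1/n$ at each non-root vertex.

\begin{lemma}\label{lem:lln}
For every $\rT\in\Tr$, we have $\iota_n(\cD(n\rT))\to\rT$ in probability as $n\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:inj}]
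For $0<s<1/n$, Lemma~\ref{lem:comm} gives
\[
\cC_{s,s}(\cD(n\rT))\law\cD(sn\rT)\law\cC_{sn,sn}(\cD(\rT)).
\]
By Lemma~\ref{lem:analytic}, the law of $\cD(\rT)$ therefore determines that of $\cD(n\rT)$ for every $n$. By Lemma~\ref{lem:lln}, applied conditionally on $\rT$, it determines the law of $\rT$.
\end{proof}

We turn to the lemmas. We will twice use the following property of $\R$-trees:
\begin{equation}\label{eq:open}
u\prec v\ \text{ and }\ d(v,w)<d(u,v)\quad\Longrightarrow\quad u\prec w.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
For an integer $r\ge0$, let $W_r$ be the set of $x\in\rV$ such that $\seg{\rho,x}$ contains no spine point of height greater than $r$. This set is bounded. Otherwise take $x_n\in W_r$ with heights tending to infinity. Balls being compact, along a subsequence the ancestor of $x_n$ at each integer height $j$ converges to some $z_j$. The $z_j$ lie on an end, and \eqref{eq:open} gives $z_{r+1}\prec x_n$ for large $n$, a contradiction.

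So almost surely each $W_r$ contains finitely many sampled points, while each end carries infinitely many points of $V_0$. If each of the finitely many ends has $m$ points of $V_0$ below height $r$, then the vertices of $\cD(\rT)^{\le m}$ lie in $W_r$. Hence $\cD(\rT)$ is locally finite. A point of $V_1$ has no strict descendant in $\cD(\rT)$, and the descendants of a point off the spine lie in a single $W_r$. Hence the non-root spine vertices of $\cD(\rT)$ are the points of $V_0$ on the spine of $\rT$, and the two trees have the same number of ends.

Contraction thus thins $V_0$ by $q$ on the spine and by $p$ off it, and thins $V_1$ by $p$. This leaves independent Poisson processes with intensities $\ell'$ and $p(\mu-\ell)$. As $\rT$ and $\cS_{p,q}(\rT)$ have the same order $\prec$, these processes define $\cD(\cS_{p,q}(\rT))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
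Fix $m\ge1$ and a finite tree $t$ of height at most $m$, with $N$ non-root vertices. Call a set $W$ of non-root vertices of $U$ a \emph{copy} if $(W\cup\{\rho\},\prec)$ is isomorphic to $t$. Let $J(W)$ be the set of non-root vertices outside $W$ having fewer than $m$ ancestors in $W$. A copy $W$ is the set of non-root vertices of $\cC_{s,s}(U)^{\le m}$ exactly when all of $W$ is kept and all of $J(W)$ is erased. This has probability zero if $J(W)$ is infinite. Summing over copies, and setting $\cC_{1,1}(U)=U$, we get for $0<s\le1$
\[
\P\big(\cC_{s,s}(U)^{\le m}=t\big)=s^N\sum_{j\ge0}c_j(1-s)^j,\qquad c_j=\E\,\#\{\text{copies }W:\#J(W)=j\}.
\]
The left side is finite, so $\sum_j c_jz^j$ has radius of convergence at least $1$. By the identity theorem, its values on $(1-\ep,1)$ determine $c_0=\P(U^{\le m}=t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
Realize $\cD(n\rT)$ on $\rV$ by means of the superposition $(V_0^n,V_1^n)$ of the first $n$ among a sequence of independent copies of $(V_0,V_1)$. We prove almost sure convergence.

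Suppose first that $\rT$ is compact, so that $\ell$ is finite. A finite union $K$ of segments carries all of $\ell$ but an arbitrarily small mass. The Glivenko--Cantelli theorem on each of these segments and the law of large numbers on $\rV\setminus K$ give
\begin{equation}\label{eq:GC}
\sup_{x,y\in\rV}\big|n^{-1}V_0^n(\seg{x,y})-d(x,y)\big|\longrightarrow0\quad\text{a.s.}
\end{equation}
The graph distance between two vertices located at $x$ and $y$ differs from $V_0^n(\seg{x,y})$ by at most~$3$. So the map sending a vertex of $\iota_n(\cD(n\rT))$ to its location changes distances by $o(1)$, uniformly. Its image is $o(1)$-dense, because $\ell$ has full support unless $\rV=\{\rho\}$. The image measure $n^{-1}(V_0^n+V_1^n)$ converges weakly to $\mu$. The claim follows from \eqref{eq:glue} and Fact~\ref{fact:GHP}.

In general, fix $R>1$ and apply \eqref{eq:GC} to $\rT_R=\rT^{\le R}$. For large $n$, each vertex located outside $\rT_R$ has more than $n(R-1)$ non-root ancestors inside it. Then $\iota_n(\cD(n\rT))$ and $\iota_n(\cD(n\rT_R))$ agree up to height $R-1$, so by \eqref{eq:GHP} their distance is at most $e^{1-R}$. Also $d_{GHP}(\rT,\rT_R)\le e^{-R}$. Let $n\to\infty$ and then $R\to\infty$.
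\end{proof}

\section{The map \texorpdfstring{$\cD$}{D}: trees built from intervals}
\label{sec:intervals}

Fix $k\ge1$ and consider the locally compact space
\[
E=\{1,\dots,k\}\times[0,\infty)\times[0,\infty].
\]
We picture $x=(i_x,a_x,b_x)\in E$ as the interval from $a_x$ to $b_x$ on the $i_x$-th of $k$ \emph{lines}. Write
\[
x\anc y\quad\Longleftrightarrow\quad i_x=i_y\ \text{ and }\ a_x<a_y<b_x.
\]
A set $F\subset E$ is \emph{nested} if $x\anc y$ implies $b_y\le b_x$ for $x,y\in F$. In that case the sets $A_x=\{y\in F:y\anc x\}$, $x\in F$, satisfy
\begin{equation}\label{eq:chain}
A_y=\{z\in A_x:a_z<a_y\}\qquad\text{for all }y\in A_x.
\end{equation}
Indeed, let $y\anc x$. If $z\anc y$, then $a_z<a_y<a_x<b_y\le b_z$, so $z\anc x$. If $z\anc x$ and $a_z<a_y$, then $a_z<a_y<a_x<b_z$, so $z\anc y$.

Let $\xi\subset E$ be a locally finite nested set in which the pairs $(i_x,a_x)$ are distinct. By \eqref{eq:chain}, $\anc$ is a strict partial order on $\xi$ in which the predecessors of each point form a finite chain. Adding a root, we get a discrete tree $G(\xi)$, possibly not locally finite. Since $\xi$ is locally finite,
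\begin{equation}\label{eq:infinite}
\text{a point $x\in\xi$ with infinitely many descendants in $G(\xi)$ has $b_x=\infty$.}
\end{equation}

We consider three conditions on a Radon measure $\nu$ on $E$.
\begin{itemize}
\item[(A)] The image of $\nu$ under $x\mapsto(i_x,a_x)$ is Lebesgue measure on each line.
\item[(B)] The support of $\nu$ is nested.
\item[(C)] $\nu\{x:i_x=i,\ b_x=\infty\}=\infty$ for each $i$.
\end{itemize}
Let $\Pi_\nu$ be a Poisson process with intensity $\nu$. A $\nu\otimes\nu$-null set almost surely contains no pair of distinct points of $\Pi_\nu$. Under (A), Fubini's theorem therefore shows that almost surely
\begin{equation}\label{eq:ties}
a_y\notin\{a_x,b_x\}\quad\text{for all distinct }x,y\in\Pi_\nu.
\end{equation}
In particular $G(\Pi_\nu)$ is well defined under (A) and (B).

\begin{proposition}\label{prop:tree}
To each $\nu$ satisfying {\rm(A)}, {\rm(B)} and {\rm(C)} one can associate, in a measurable way, a tree $\rT_\nu\in\Tr$ such that $\cD(\rT_\nu)\law G(\Pi_\nu)$.
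\end{proposition}

\begin{proof}
\emph{The metric space.} Take for $F$ the support of $\nu$. Call the sets
\[
A_x^s=\{y\in A_x:a_y<s\},\qquad x\in F,\ s\ge0,
\]
\emph{branches}. By (A) they have finite measure, and we identify them with their indicators in $L^1(\nu)$. Let $(\rV,d)$ be the closure in $L^1(\nu)$ of the set of branches, rooted at $\rho=\emptyset$. It is complete and separable. By (A) again, $s\mapsto A_x^s$ is continuous and increasing, so it traces a geodesic from $\rho$ to $A_x$. In particular $\rV$ is connected.

If $A,C$ are branches and $y\in A\cap C$, then by \eqref{eq:chain} every $z\in C$ with $a_z<a_y$ lies in $A_y\subset A$. So, up to a null set, $A\cap C=\{z\in C:a_z<s\}$ for some $s$. For three branches $A,A',C$, one of $A\cap C$ and $A'\cap C$ thus contains the other up to a null set, whence
\[
\nu(A\cap A')\ge\min\{\nu(A\cap C),\nu(A'\cap C)\}.
\]
As $2\nu(A\cap A')=d(\rho,A)+d(\rho,A')-d(A,A')$, this is the inequality of Fact~\ref{fact:hyp}. It passes to the closure, so $\rV$ is an $\R$-tree. For branches $A,A'$, the segments $\seg{\rho,A}$ and $\seg{\rho,A'}$ share an initial part of length exactly $\nu(A\cap A')$.

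\emph{The measures.} Define $\pi:F\to\rV$ by $\pi(x)=A_x$. It is measurable, since $x\mapsto d(A_x,f)$ is measurable for each $f\in\rV$ by Fubini's theorem. Set $\mu=\pi_*\nu$ and $\rT_\nu=(\rV,d,\rho,\mu)$.

If $y$ belongs to a branch $A$, then by \eqref{eq:chain} $\pi(y)$ is the point of $\seg{\rho,A}$ at height $\nu\{z\in A:a_z<a_y\}$. A continuous distribution function sends its own measure to Lebesgue measure, so
\begin{equation}\label{eq:branch}
\pi_*(\nu|_A)=\ell|_{\seg{\rho,A}}\qquad\text{for every branch }A.
\end{equation}
Choose a dense sequence $C_1,C_2,\dots$ in $\pi(F)$ and let $B=\bigcup_jC_j\subset F$. Up to a null set, $C_j\cap\bigcup_{l<j}C_l$ is a branch $C_j'$, of measure $\max_{l<j}\nu(C_j\cap C_l)$, with $C'_1=\emptyset$. For $j\ge2$, the segment $\seg{\rho,C_j'}$ is the part of $\seg{\rho,C_j}$ covered by the $\seg{\rho,C_l}$, $l<j$. Subtract \eqref{eq:branch} for $C'_j$ from \eqref{eq:branch} for $C_j$ and sum over $j$. This shows that $\pi_*(\nu|_B)$ is the restriction of $\ell$ to $\bigcup_j\seg{\rho,C_j}$. This union is dense in $\rV$ and contains the ancestors of its points, so by \eqref{eq:open} it contains every point which is not a leaf. Therefore
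\begin{equation}\label{eq:measures}
\pi_*(\nu|_B)=\ell,\qquad \pi_*(\nu|_{F\setminus B})=\mu-\ell\ge0.
\end{equation}

The height of $\pi(x)$ is at least $\nu\{y:i_y=i_x,\ a_y<a_x,\ b_y=\infty\}$, which tends to infinity with $a_x$ by (C). With (A), this shows that $\mu$, and hence $\ell$, is finite on balls. Consider points of a ball around $\rho$ at mutual distances greater than $2\ep$. All but at most one have height at least $\ep$, and the segments of length $\ep$ just below them are disjoint, so they are finite in number. Closed balls are thus compact, and $\rT_\nu\in\mathfrak T$.

\emph{The order.} Let $x\in F$. We have $\nu(A_x\setminus B)\le\inf_jd(A_x,C_j)=0$. By \eqref{eq:branch}, it follows that $A_x\subset\{y\in B:\pi(y)\prec\pi(x)\}$ up to a null set. By \eqref{eq:measures}, both sets have measure $d(\rho,\pi(x))$. Hence, for $\nu\otimes\nu$-almost all $(x,y)$,
\begin{equation}\label{eq:order}
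y\anc x\quad\Longleftrightarrow\quad y\in B\ \text{ and }\ \pi(y)\prec\pi(x).
\end{equation}
Let $n\ge1$. By \eqref{eq:measures}, $\pi$ maps $\Pi_{n\nu}\cap B$ and $\Pi_{n\nu}\setminus B$ to independent Poisson processes with intensities $n\ell$ and $n(\mu-\ell)$. So \eqref{eq:order} says that $\cD(n\rT_\nu)\law G(\Pi_{n\nu})$.

If $\rT_\nu$ had more than $k$ ends, $\cD(\rT_\nu)$ would contain $k+1$ pairwise incomparable vertices, each with infinitely many descendants. This contradicts \eqref{eq:infinite}, as two points of $\Pi_\nu$ on the same line with $b=\infty$ are comparable. Thus $\rT_\nu\in\Tr$. Finally, for bounded continuous $f$, Lemma~\ref{lem:lln} gives $f(\rT_\nu)=\lim_n\E f(\iota_n(G(\Pi_{n\nu})))$, which is measurable in $\nu$.
\end{proof}

\section{Thinning of intervals: proof of Theorem~\ref{th:main}}
\label{sec:thinning}

It remains to find the measure $\nu$. For random $\nu$, we let $\Pi_\nu$ denote the Cox process, which given $\nu$ is Poisson with intensity $\nu$.

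\begin{proposition}\label{prop:cox}
Let $T\in\Td$ be a $(p,q)$-self-similar random tree with exactly $k\ge1$ ends. There is a random measure $\nu$ on $E$, almost surely satisfying {\rm(A)}, {\rm(B)} and {\rm(C)}, such that $G(\Pi_\nu)\law T$.
\end{proposition}

\begin{proof}
Put $\ep_n=\max(p,q)^n$ and recall that $\cC_{p^n,q^n}(T)\law T$. The number $N$ of non-root vertices of $T$ lying on two or more ends is finite. The contracted tree has such a vertex only if one of these $N$ is kept, so $\P(N>0)\le\E[\min(1,N\ep_n)]\to0$. Hence the ends of $T$ meet only at the root.

\emph{Coding.} Removing the root leaves $k$ one-ended trees and finitely many finite trees. We arrange their vertices in $k$ lists. List $i$ enumerates the $i$-th infinite tree in depth-first order, the child on the spine always being visited after its siblings. The finite trees are enumerated depth-first at the beginning of list $1$. All remaining choices of order are made uniformly at random. Every vertex then has a finite rank, and its strict descendants form a block of consecutive entries immediately after it.

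Fix $n$. Give the vertex $v$ the weight $w_v=q^n$ if it is on the spine and $w_v=p^n$ otherwise. Associate with it the point $x_v=(i,a,b)\in E$, where $i$ is its list, $a$ is the total weight of the entries before $v$, and $b-a$ is the total weight of $v$ and its descendants. The points $x_v$ form a nested set, $x_u\anc x_v$ if and only if $u\prec v$, and $b=\infty$ exactly for the spine vertices.

Let $\nu_n=\sum_vw_v\delta_{x_v}$, and let $\xi_n$ be the point process which keeps each $x_v$ independently with probability $w_v$. Then
\begin{equation}\label{eq:Gn}
G(\xi_n)\law\cC_{p^n,q^n}(T)\law T.
\end{equation}

\emph{Passage to the limit.} By construction,
\begin{equation}\label{eq:marginal}
r\le\nu_n\big(\{i\}\times[0,r]\times[0,\infty]\big)\le r+\ep_n\qquad\text{for all $i$ and all $r\ge0$.}
\end{equation}
So the $\nu_n$ take their values in a fixed vaguely compact set (Fact~\ref{fact:rm}). Along a subsequence, to which we now restrict $n$, they converge in law to a random measure $\nu$. To check (A) and (B) we may assume that the convergence is almost sure, by Skorokhod's representation theorem. Then (A) follows from \eqref{eq:marginal} and the compactness of $[0,\infty]$. For (B), every point of the support of $\nu$ is a limit of atoms of the $\nu_n$, and the pairs which violate nestedness form the open set $\{i_x=i_y,\ a_x<a_y<b_x<b_y\}$.

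Let $f\ge0$ be continuous with compact support and $g=1-e^{-f}$. Since $|e^{-z}-(1-z)|\le z^2$ on $[0,1]$,
\[
\Big|\E\big[e^{-\xi_n(f)}\,\big|\,\nu_n\big]-e^{-\nu_n(g)}\Big|
=\Big|\prod_v\big(1-w_vg(x_v)\big)-\prod_ve^{-w_vg(x_v)}\Big|\le\ep_n\nu_n(g).
\]
By \eqref{eq:marginal} the right side tends to $0$ uniformly. Thus $\E e^{-\xi_n(f)}\to\E e^{-\nu(g)}$, which means that $\xi_n$ converges in law to $\xi=\Pi_\nu$.

\emph{Identification of the tree.} Order the points of each line by their coordinate $a$. Let $G_j(\cdot)$ be the subtree of $G(\cdot)$ formed by the root and the first $j$ points of each line; it contains the ancestors of its vertices. By (A), $\xi$ has infinitely many points on each line. In a Skorokhod representation of $\xi_n\to\xi$, the first $j$ points of each line converge, and by \eqref{eq:ties} the relation $\anc$ among them is eventually that of their limits. So $G_j(\xi_n)\to G_j(\xi)$ in law.

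Fix $m\ge1$. Let $K(T)$ be the number of vertices of $T$ which are not strict descendants of a spine vertex of height $m$. It is finite by K\"onig's lemma. On a given line of $\xi_n$, the $m$-th point with $b=\infty$ is the only spine vertex of height $m$, and its strict descendants are exactly the later points of the line. Hence its rank is at most $K(G(\xi_n))$, and so is the rank of every point of height at most $m$ on that line. By \eqref{eq:Gn}, for every finite tree $t$,
\[
\big|\P\big(G_j(\xi_n)^{\le m}=t\big)-\P(T^{\le m}=t)\big|\le\P(K(T)>j).
\]
The bound does not depend on $n$. Let $n\to\infty$ and then $j\to\infty$. Since $G_j(\xi)^{\le m}$ increases to $G(\xi)^{\le m}$, we obtain $\P(G(\xi)^{\le m}=t)=\P(T^{\le m}=t)$. These probabilities sum to one over finite $t$, so $G(\xi)$ is locally finite and has the law of $T$.

Finally, each line of $\xi$ forms with the root an infinite, locally finite tree, which therefore has an end. By \eqref{eq:infinite}, $\xi$ has infinitely many points with $b=\infty$ on each line. A Poisson process has finitely many points in a set of finite intensity, so (C) holds almost surely.
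\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:comm}, $\cD$ sends self-similar laws to self-similar laws, and by Theorem~\ref{th:inj} it is injective.

Let $T\in\Td$ be $(p,q)$-self-similar. Contraction preserves the number of ends, so $T$ remains self-similar when conditioned on having $k$ ends, for any $k$ of positive probability. If $k\ge1$, Propositions~\ref{prop:cox} and~\ref{prop:tree} show that the conditioned tree has the law of $\cD(\rT_\nu)$ for a random $\nu$. If $k=0$, it is finite, and its iterated contractions are reduced to the root with probability tending to one. It is then itself reduced to the root, which is the discretization of the one-point tree with zero mass. Mixing over $k$ gives a random $\rT\in\Tr$ with $\cD(\rT)\law T$. By Lemma~\ref{lem:comm},
\[
\cD(\cS_{p,q}(\rT))\law\cC_{p,q}(T)\law T\law\cD(\rT),
\]
and Theorem~\ref{th:inj} yields $\cS_{p,q}(\rT)\law\rT$.
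\end{proof}

\section{Comparison with the original approach}
\label{sec:compare}

Both proofs look at $T$ on the scales $p^n$ and $q^n$. Passing to the limit among $\R$-trees, as in \cite{HM}, raises three difficulties.
\begin{itemize}
\item \emph{Tightness} requires bounds on the masses of balls and on the number of long branches. Here it is the deterministic inequality \eqref{eq:marginal}.
\item \emph{Continuity of sampling} is delicate, because $\ell$ is not a continuous function of the tree. It is obtained in \cite{HM} through exchangeable partial orders and an induction on polynomial test functions. Here it is replaced by the absence of ties \eqref{eq:ties}. The sampled points are split into $V_0$ and $V_1$ only after the limit has been taken, by the set $B$.
\item \emph{The condition $\mu\ge\ell$} has to be shown to survive the limit. Here it holds because $\nu\ge\nu|_B$.
\end{itemize}
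For uniqueness, Lemmas~\ref{lem:analytic} and~\ref{lem:lln} replace the reduction to finite trees by pruning and the reconstruction of a tree from its distance matrix distribution. The longer route does yield further results, namely that $\cD$ is a closed embedding and a description of compatible sequences of finite trees \cite[Theorems 2 and 3]{HM}. We neither use nor reprove them.

\appendix
\section{Tree spaces and random measures}

\subsection{Standard facts}

For compact $\rT,\rT'\in\mathfrak T$, the distance $d^c_{GHP}(\rT,\rT')$ is the infimum, over isometric embeddings into a common Polish space, of the sum of the distance between the roots, the Hausdorff distance between the trees and the Prokhorov distance $d_P$ between the measures. In general,
\begin{equation}\label{eq:GHP}
d_{GHP}(\rT,\rT')=\int_0^\infty e^{-r}\min\big\{1,\ d^c_{GHP}(\rT^{\le r},(\rT')^{\le r})\big\}\,dr.
\end{equation}
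In particular $\iota_n(T^{\le m})\to\iota_n(T)$ as $m\to\infty$, so $\iota_n$ is measurable.

Let $\rT,\rT'$ be compact, and let $X\subset\rV'$ be a finite $\delta$-dense set which contains the root and carries $\mu'$. Suppose that $f:X\to\rV$ preserves the root, changes distances by at most $\delta$ and has $\delta$-dense image. Joining each $z\in X$ to $f(z)$ by a link of length $\delta$ embeds both trees isometrically in one space, and gives
\begin{equation}\label{eq:glue}
d^c_{GHP}(\rT,\rT')\le4\delta+d_P(f_*\mu',\mu).
\end{equation}

\begin{fact}[{\cite[Sections 2.3 and 5.1]{ADH}}]\label{fact:GHP}
$(\mathfrak T,d_{GHP})$ is a separable metric space. For compact trees, convergence for $d^c_{GHP}$ implies convergence for $d_{GHP}$. For $\rT\in\mathfrak T$, the map $r\mapsto\rT^{\le r}$ is right-continuous for $d^c_{GHP}$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.40]{Evans}}]\label{fact:hyp}
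In a metric space with a base point $\rho$, put $(x|y)=\frac12(d(\rho,x)+d(\rho,y)-d(x,y))$. If the space is connected and $(x|y)\ge\min\{(x|z),(y|z)\}$ for all $x,y,z$, then it is an $\R$-tree.
\end{fact}

\begin{fact}[{\cite[Chapter 4]{KalRM}}]\label{fact:rm}
The Radon measures on a locally compact, second countable Hausdorff space form a Polish space for the vague topology. A family which is bounded on each compact set is relatively compact. Random measures $\xi_n$ converge in law to $\xi$ if and only if $\E e^{-\xi_n(f)}\to\E e^{-\xi(f)}$ for every continuous $f\ge0$ with compact support.
\end{fact}

\subsection{Measurability of the operations}

The next lemma serves only to give the operations a meaning on random trees. Its proof uses Lemmas~\ref{lem:comm} and~\ref{lem:lln}, which concern deterministic trees.

\begin{lemma}\label{lem:meas}
The law of $\cC_{p,q}(T)$ is a measurable function of $T\in\Td$. The law of $\cD(n\rT)$, for each $n\ge1$, and the tree $\cS_{p,q}(\rT)$ are measurable functions of $\rT\in\Tr$.
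\end{lemma}

\begin{proof}
A non-root vertex is on the spine if and only if it has descendants at every distance. This is a measurable condition, which gives the first claim.

Next consider compact trees, with the metric $d^c_{GHP}$. The mass $M=\mu(\rV)$ is continuous, and the case $M=0$ is trivial. Let $X_0=\rho$ and let $X_1,X_2,\dots$ be independent with law $\mu/M$. The law of the array $\Delta=(d(X_i,X_j))_{i,j\ge0}$ is continuous in $\rT$, as one sees by coupling the samples in a common embedding. Let $\theta=d\ell/d\mu$. We obtain $\cD(n\rT)$ by taking $X_1,\dots,X_L$, with $L$ an independent Poisson variable of mean $nM$, and putting $X_i$ in $V_0$ with probability $\theta(X_i)$. The ancestral relations between the $X_i$ are read from $\Delta$. So it suffices to write $\theta(X_i)$, almost surely, as a fixed Borel function of $(M,\Delta)$.

If no $j$ satisfies $X_i\prec X_j$, then almost surely $X_i$ is a leaf and $\theta(X_i)=0$. If $X_i\prec X_j$, the differentiation theorem for measures on the segment $\seg{\rho,X_j}$ gives, almost surely,
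\[
\theta(X_i)=\lim_{r\to\infty}\frac{\ell(I_r)}{\mu(I_r)},\qquad I_r=\{y\in\seg{\rho,X_j}:d(y,X_i)\le1/r\}.
\]
Here $\ell(I_r)$ is a function of $\Delta$, and $\mu(I_r)/M$ is the limiting frequency of the indices $l$ with $X_l\in I_r$. This settles the compact case.

If $f$ is bounded and Lipschitz for $d^c_{GHP}$, then $\ep^{-1}\int_R^{R+\ep}f(\rT^{\le r})\,dr$ is continuous on $\mathfrak T$ by \eqref{eq:GHP}, and tends to $f(\rT^{\le R})$ as $\ep\to0$ by Fact~\ref{fact:GHP}. So $\rT\mapsto\rT_R=\rT^{\le R}$ is measurable. For $\rT\in\Tr$, the trees $\cD(n\rT_R)$ increase with $R$ to the locally finite tree $\cD(n\rT)$, whose law is therefore measurable in $\rT$.

Lastly, for bounded continuous $f$, Lemmas~\ref{lem:comm} and~\ref{lem:lln} give
\[
f(\cS_{p,q}(\rT))=\lim_{n\to\infty}\E f\big(\iota_n(\cC_{p,q}(\cD(n\rT)))\big),
\]
and the right side is measurable in $\rT$.
\end{proof}

\end{document}
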